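\documentclass[a4paper,british]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel,amssymb,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{problem}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\newtheorem{reminder}[thm]{Reminder}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{thm}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
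\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rmax}{rmax}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\title{The type problem for Albanese coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Albanese coverings of compact K\"ahler manifolds are
parabolic: a non-constant bounded plurisubharmonic function exists if and only
if the Albanese map fails to be surjective.  This extends the classical theorem
on homology coverings of Riemann surfaces to every dimension.  For a subvariety
of a complex torus, we show that general type and Kobayashi hyperbolicity can be
read off from the bounded plurisubharmonic functions on its preimage in $\bC^q$.
In particular, hyperconvex universal coverings can have abelian deck groups.  The
proof combines periodic correctors obtained from K\"ahler currents with barriers
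that are built by induction on the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A connected complex manifold is \emph{parabolic} if all plurisubharmonic (=psh)
functions on it that are bounded from above are constant.  The notion has been
studied for Stein manifolds \cite{AS14}, and Lin uses its continuous version,
under the name ``ultra-Liouville'', as the basic hypothesis of his Liouville
theorems \cite{Lin88}.  The \emph{type problem} asks which coverings of a given
compact manifold are parabolic.

We solve this problem for the maximal free abelian covering of a compact
K\"ahler manifold.

\subsubsection*{Coverings of curves}

In dimension one the problem is linear, and the answer depends only on the deck
group.  A $\bZ^k$-covering of a compact Riemann surface is parabolic exactly when
$k \le 2$, see \cite{Mor54, LS84}.  The homology covering is therefore parabolic
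exactly when the genus is at most one.  For subharmonic functions on Riemannian
manifolds, Varopoulos settled the case of an arbitrary deck group.  We refer to
the survey \cite[Thm.~1.4]{LZ96}.

\subsubsection*{Coverings in higher dimension}

For psh functions, the deck group no longer decides.  The group $\bZ^{2q}$ acts
cocompactly both on $\bC^q$ and on the homology covering of a curve of genus $q$.
Holomorphic functions do not help either: on an abelian covering of a compact
manifold, the bounded ones are constant \cite{LS84, Lin88}.

\begin{defn}[Albanese covering]
  Let $Y$ be a connected, compact K\"ahler manifold with Albanese map
  $\alb : Y \to A = V/\Lambda$.  The \emph{Albanese covering} of $Y$ is the
  connected manifold $\wh Y := Y \times_A V$.  Its deck group is
  $H_1(Y,\bZ)/\text{torsion}$.
\end{defn}

\begin{problem}[Type of Albanese coverings]\label{prob}
  For which $Y$ is $\wh Y$ parabolic?
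\end{problem}

The first test case is the zero set of a theta function in $\bC^3$.

\subsection{Main results}

The answer to Problem~\ref{prob} is the following.

\begin{thm}[Type of Albanese coverings]\label{thm:type}
  Let $Y$ be a connected, compact K\"ahler manifold.  Then $\wh Y$ is parabolic
  if and only if the Albanese map of $Y$ is surjective.  If the map is not
  surjective, then $\wh Y$ carries a non-constant psh function that is bounded
  and continuous.
\end{thm}

Theorem~\ref{thm:type} follows from a more precise statement about subvarieties
of tori.  We call a complex space \emph{hyperconvex} if it admits a proper,
continuous, strictly psh function with values in $[-1,0)$.

\begin{thm}[Subvarieties of tori]\label{thm:tori}
  Let $X$ be an irreducible analytic subset of positive dimension in a compact
  complex torus $A = V/\Lambda$, with preimage $\wt X \subseteq V$.
  \begin{enumerate}
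  \item\label{it:gt} The variety $X$ is of general type if and only if $\wt X$
    carries a bounded psh function that is strictly psh at some point.  The
    function can then be chosen continuous, and strictly psh over a dense
    Zariski open subset of $X$.
  \item\label{it:hc} The variety $X$ contains no translate of a
    positive-dimensional subtorus if and only if $\wt X$ is hyperconvex.
  \end{enumerate}
\end{thm}

\begin{rem}[New examples]
  Let $X$ be a smooth ample divisor in a simple abelian variety of dimension
  $q \ge 3$.  Then $\pi_1(X) = \bZ^{2q}$, and Theorem~\ref{thm:tori} shows that
  the universal covering of $X$ is hyperconvex.  It is thus of \emph{bounded
  type} in the sense of Boucksom and Diverio.  The examples with compact
  quotient listed in \cite[Sect.~4]{BD21} are all bounded domains, whereas ours
  has no non-constant bounded holomorphic function.  Since $\pi_1(X)$ is
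  amenable, $X$ is not weakly K\"ahler hyperbolic \cite[Prop.~2.7]{BDET22}.
\end{rem}

\begin{rem}[Earlier results on hyperbolicity]
  Boucksom and Diverio prove that a compact K\"ahler manifold is of general type
  if a covering carries a bounded psh function that is strictly psh at one point
  \cite[Thm.~B]{BD21}.  Theorem~\ref{thm:tori} supplies the converse for
  subvarieties of tori.  It implies the Bloch--Ochiai theorem \cite{Och77,
  Kaw80}, because bounded psh functions are constant along entire curves.  By a
  theorem of Green \cite{Gre78}, the condition on $X$ in \ref{it:hc} is
  equivalent to Kobayashi hyperbolicity, and Yamanoi \cite{Yam19} proved that
  subvarieties of general type of abelian varieties are pseudo-Kobayashi
  hyperbolic.  We do not use these results.  Hyperbolicity alone does not produce
  bounded psh functions, as the $\bZ$-coverings of a curve of genus two show.
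\end{rem}

For solvable fundamental groups, we obtain a description of all parabolic
universal coverings.

\begin{cor}[Parabolic universal coverings]\label{cor:solv}
  Let $Y$ be a connected, compact K\"ahler manifold with virtually solvable
  fundamental group.  Its universal covering is parabolic if and only if it
  admits a proper, surjective holomorphic map to $\bC^q$, for some $q \ge 0$.
\end{cor}

On the homology covering of a curve of genus $q$, the Green function decays like
$|z|^{2-2q}$.  The last result identifies the corresponding exponent in higher
dimension.

\begin{thm}[Critical rate of decay]\label{thm:decay}
  Let $X \subsetneq A$ be a closed submanifold of dimension $n \ge 1$ in a torus
  of dimension $q$, and let $s > 0$.
  \begin{enumerate}
  \item\label{it:d1} If $s > 2q/n-2$, then no psh function on $\wt X$ satisfies
    $-(1+|z|)^{-s} \le u < 0$.
  \item\label{it:d2} If $s < 2q/n-2$ and $A$ is a very general polarised abelian
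    variety, then a smooth, strictly psh function with these bounds exists.
  \end{enumerate}
\end{thm}

\begin{rem}[Scope]
  We do not solve the type problem for arbitrary Galois coverings.  Our
  construction needs a holomorphic map to a torus.
\end{rem}

\subsection{Outline of the proof}

The function $\log |z|^2$ is psh on $V$, and its Levi form degenerates only in
the radial direction.  A little more radial positivity would make
$-|z|^{-\varepsilon}$ psh.  There is none to be had on $V$.  On $X$, however, a
constant form with one-dimensional kernel has positive volume, so positivity can
be moved into the missing direction by adding a periodic function.  We call this
function a \emph{corrector}, and let it vary slowly with the direction of $z$.
If $X$ contains no translate of a subtorus, the correctors are smooth and the
argument is short.  It is given in Section~\ref{sec:smooth}.

In general, correctors have poles along a subvariety $Z \subsetneq X$.  They
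cannot work arbitrarily close to $Z$, because $\wt X$ may contain affine lines.
Section~\ref{sec:sing} shows that they work up to distance about
$\exp(-K|z|^2)$ from $Z$, with a loss that is only a power of $\log K$.
Section~\ref{sec:barrier} uses this to prove, by induction over subvarieties of
quotient tori, that the remaining set is negligible on large balls.
Section~\ref{sec:glue} glues the resulting functions along spheres of doubly
exponentially growing radii.

The slowly varying corrector is the standard ansatz of periodic homogenisation
\cite{BLP78}.  For the linear theory of abelian coverings, see Kotani and Sunada
\cite{KS00}.  Passing from a function whose Levi form dominates its gradient to a
bounded psh function goes back to Diederich and Forn\ae ss \cite{DF77}.  The
existence of correctors rests on theorems of Demailly--P\u aun and
Collins--Tosatti.

\section{Notation and known results}

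\subsection{Conventions}

Throughout, $A = V/\Lambda$ is a compact complex torus and $V$ has a fixed
Hermitian inner product.  Analytic subsets are closed and reduced.  A tilde
denotes the preimage in $V$, and functions on $A$ are viewed as periodic
functions on $V$.  An upper semicontinuous function $u$ on an analytic subset of
$V$ is psh if it is subharmonic or identically $-\infty$ along every holomorphic
disc.  It is \emph{strictly psh} at a point if $u - \varepsilon |z|^2$ is psh
near that point, for some $\varepsilon > 0$.

The letter $C$ denotes positive constants that may change from line to line.  They
never depend on the point $z$ or on the parameters $K$, $N$, $R$, $k$ used below.

\begin{notation}[Levi forms and gradients]
  We identify real $(1,1)$-forms with Hermitian forms.  For a smooth real
  function $f$, write $\cL f := i\partial\bar\partial f$ and
  $\cG f := i\partial f \wedge \bar\partial f$.  Then
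  \[
    \cL(\varphi \circ f) = \varphi'(f)\,\cL f + \varphi''(f)\,\cG f
    \quad\text{and}\quad
    \cG(f+g) \le 2\cG f + 2\cG g.
  \]
\end{notation}

\begin{notation}[Radial functions and constant forms]
  Set
  \[
    r := 1+|z|^2, \qquad t := \log r, \qquad \alpha := \cL r.
  \]
  For $\xi \in V$, let $\sigma_\xi$ be the form
  $\eta \mapsto |\langle \eta,\xi\rangle|^2$.  For $\xi \ne 0$, the form
  $\theta_\xi := \alpha - \sigma_\xi/|\xi|^2$ is semipositive with kernel
  $\bC\xi$.  At the point $z$ we have $\cG t = \sigma_z/r^2$, and hence
  \begin{equation}\label{eq:radial}
    \cL t + \cG t = \alpha/r, \qquad \cL t \ge \alpha/r^2, \qquad
    \cL t \ge \theta_z/r \quad (z \ne 0).
  \end{equation}
\end{notation}

\subsection{Depth functions}

We measure closeness to an analytic set on a logarithmic scale.

\begin{reminder}[{Functions with logarithmic poles, \cite[Lem.~2.1]{DP04}}]\label{rem:depth}
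  For every analytic subset $X \subsetneq A$, there is a continuous function
  $T_X : A \to [1,\infty]$ that is smooth on $A \setminus X$, satisfies
  $\cL T_X \le C\alpha$ there, and is locally of the form
  $-\log \sum |g_j|^2 + O(1)$, where the $g_j$ generate the ideal of $X$.  We fix
  such a function for every $X$ and call it the \emph{depth}.  We take
  $T_\emptyset := 1$.
\end{reminder}

\begin{rem}[Comparison of depths]\label{rem:comp}
  The following are immediate from the local description.  If $Z \subseteq X$,
  then $T_Z \le C\,T_X$.  If $X = \bigcup X_i$ is a finite union, then
  $T_X \le C \max T_{X_i}$.  If $\pi : A \to A/B$ is a quotient map and
  $X = \pi^{-1}(S)$, then $T_X = T_S \circ \pi + O(1)$.
\end{rem}

\subsection{Positivity of \texorpdfstring{$(1,1)$}{(1,1)}-classes}

We need the following two theorems.

\begin{thm}[{K\"ahler currents, \cite[Thm.~0.4 and Prop.~0.5]{DP04}}]\label{thm:DP}
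  Let $M$ be a connected, compact K\"ahler manifold.
  \begin{enumerate}
  \item\label{it:DP1} A nef class of positive top self-intersection contains a
    closed current that dominates a K\"ahler form and has analytic singularities.
    That is, its local potentials are $\lambda \log \sum |g_j|^2 + O(1)$, where
    $\lambda > 0$ and the $g_j$ generate a non-zero coherent ideal on $M$.
  \item\label{it:DP2} The class of a closed positive $(1,1)$-current with locally
    bounded potentials is nef. \qed
  \end{enumerate}
\end{thm}

\begin{thm}[{K\"ahler classes near subvarieties, \cite[Thm.~1.1]{CT16}}]\label{thm:CT}
  Let $X \subseteq A$ be analytic and let $\beta$ be a smooth, closed, real
  $(1,1)$-form on $A$.  Assume that
  $\int_W \beta^j \wedge \alpha^{\dim W - j} > 0$ for every irreducible analytic
  subset $W \subseteq X$ and every $1 \le j \le \dim W$.  Then there is a smooth
  function $w$ on $A$ such that $\beta + \cL w$ is positive definite on a
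  neighbourhood of $X$. \qed
\end{thm}

\subsection{Stabilisers}

The \emph{stabiliser} of an analytic subset $X \subseteq A$ is the closed complex
subgroup $\{a \in A : X + a = X\}$.

\begin{reminder}[{Ueno's theorem, \cite[Thm.~10.9]{Uen75}}]\label{rem:ueno}
  An irreducible analytic subset of $A$ of positive dimension is of general type
  if and only if its stabiliser is finite.
\end{reminder}

\begin{lem}[Constant forms on subvarieties]\label{lem:vol}
  Let $W \subseteq A$ be irreducible of positive dimension, with finite
  stabiliser, and let $\xi \ne 0$.  Then
  $\int_W \theta_\xi^j \wedge \alpha^{\dim W - j} > 0$ for $1 \le j \le \dim W$.
\end{lem}
\begin{proof}
  The integrand is semipositive, and positive wherever $\xi$ is not tangent to
  $W$.  If $\xi$ were tangent to $W$ at all smooth points, its flow would
  preserve $W$.
\end{proof}

\section{Smooth correctors, Proof of Theorems~\ref*{thm:tori}\ref*{it:hc} and \ref*{thm:decay}}
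\label{sec:smooth}

We begin with the simplest form of the construction.

\begin{prop}[Exhaustions from smooth correctors]\label{prop:smooth}
  Let $X \subsetneq A$ be analytic and let $\kappa > 1$.  Assume that for every
  $\xi$ with $|\xi| \le 1$, there is a smooth function $w_\xi$ on $A$ such that
  $\alpha - \kappa\sigma_\xi + \cL w_\xi$ is positive definite at every point of
  $X$.  Then there is a smooth function $u$ on $V$ that is strictly psh near
  $\wt X$ and satisfies
  \[
    -C\,r^{1-\kappa} \le u \le -C^{-1} r^{1-\kappa}.
  \]
\end{prop}
\begin{proof}
  Each $w_\xi$ also works for all nearby vectors.  By compactness, we find
  $\delta > 0$, finitely many smooth functions $w_j$ on $A$ and a smooth
  partition of unity $(\chi_j)$ on the closed unit ball of $V$ such that
  \[
    \alpha - \kappa\sigma_\xi + \sum\nolimits_j \chi_j(\xi)\,\cL w_j \ge \delta\alpha
    \quad \text{at every point of $X$, for all } |\xi| \le 1.
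  \]
  For large $R$, set
  \[
    \xi(z) := \frac{z}{\sqrt{R^2+|z|^2}}
    \quad\text{and}\quad
    P(z) := R^2 + |z|^2 + \sum\nolimits_j \chi_j\bigl(\xi(z)\bigr)\, w_j(z).
  \]
  The first and second derivatives of $\xi(z)$ are $O(1/R)$, and the $w_j$ are
  bounded together with their derivatives.  Uniformly on $V$, this gives
  \[
    \cL P = \alpha + \sum\nolimits_j \chi_j\bigl(\xi(z)\bigr)\,\cL w_j + O(1/R),
    \qquad
    \cG P/P = \sigma_{\xi(z)} + O(1/R).
  \]
  The function $u := -P^{1-\kappa}$ has Levi form
  $(\kappa-1)P^{-\kappa}(\cL P - \kappa\,\cG P/P)$.  Fix $R$ so large that this
  is positive definite at every point of $\wt X$.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:tori}\ref*{it:hc}}

If $X$ contains a translate of a positive-dimensional subtorus, then $\wt X$
contains an affine line.  Bounded psh functions are constant on this line, so
$\wt X$ is not hyperconvex.

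Otherwise, every irreducible $W \subseteq X$ has finite stabiliser.  For
$|\xi| = 1$, Lemma~\ref{lem:vol} and Theorem~\ref{thm:CT} give a function $w_\xi$
with $\alpha - \sigma_\xi + \cL w_\xi > 0$ along $X$.  For $|\xi| < 1$, the
function $w_\xi = 0$ has this property.  By compactness of $X$ and of the closed
unit ball, the assumption of Proposition~\ref{prop:smooth} holds for some
$\kappa > 1$.  A small positive multiple of $u|_{\wt X}$ is the required proper
function. \qed

\subsection{Proof of Theorem~\ref*{thm:decay}}

For \ref{it:d2}, let $\alpha$ represent the polarisation.  Since $A$ is very
general, the class of every subvariety is a multiple of a power of $\alpha$, by
Mattuck's theorem \cite{Mat58}.  Put $\kappa := 1+s/2 < q/n$.  For $|\xi| \le 1$
and $1 \le j \le n$,
\[
  (\alpha - \kappa\sigma_\xi)^j \wedge \alpha^{q-j}
  = \bigl(1 - j\kappa|\xi|^2/q\bigr)\,\alpha^q > 0.
\]
Theorem~\ref{thm:CT} therefore applies to $\alpha - \kappa\sigma_\xi$.  Take a
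small positive multiple of the function given by Proposition~\ref{prop:smooth}.

For \ref{it:d1}, suppose that $u$ exists.  We use the Monge--Amp\`ere operator of
Bedford and Taylor \cite{BT82}.  Given $R \ge 1$, set $m := (1+R)^{-s}$ and
$u_R := \max(u,-2m)$, and write $\wt X_R := \wt X \cap \{|z| < R\}$.  The
functions $u$ and $u_R$ agree outside $\wt X_R$.  Apply Stokes' theorem, and then
integrate by parts $n$ times against cut-off functions with second derivatives of
size $O(R^{-2})$.  This yields
\[
  \int_{\wt X_{2R}} (\cL u)^n = \int_{\wt X_{2R}} (\cL u_R)^n
  \le C m^n R^{-2n} \vol \wt X_{3R} \le C R^{2q-2n-ns}.
\]
The right side tends to zero, so $(\cL u)^n = 0$.  The comparison principle on
the Stein manifold $\wt X$ then gives $u \ge -m$ on $\wt X_R$.  Letting
$R \to \infty$, we find $u \ge 0$, a contradiction. \qed

\section{Singular correctors}
\label{sec:sing}

If $X$ contains a translate of a subtorus, then smooth correctors do not exist
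for the directions tangent to it.  This section constructs correctors with poles.
For the induction in Section~\ref{sec:barrier}, it matters that they are defined
and controlled on the whole torus.

\begin{setting}[Subvarieties with finite stabiliser]\label{set}
  Let $X \subsetneq A$ be an irreducible analytic subset with finite stabiliser.
  We allow $X$ to be a point.
\end{setting}

\subsection{Correctors for one direction}

\begin{lem}[Existence of singular correctors]\label{lem:corr}
  In Setting~\ref{set}, let $\xi \ne 0$.  Then there are an analytic subset
  $Z \subsetneq X$, a smooth function $w$ on $A \setminus Z$ and a constant $C$
  such that the following hold on $A \setminus Z$.
  \begin{enumerate}
  \item\label{it:c1} We have $-C\,T_Z \le w \le 0$ and $\cL w \ge -C\alpha$.
  \item\label{it:c2} We have $\cL w \ge 2\alpha - C\theta_\xi$ at all points
    where $T_X \ge C\,T_Z$.
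  \end{enumerate}
\end{lem}

Since $T_X = \infty$ on $X$, Item~\ref{it:c2} applies in particular on
$X \setminus Z$.

\begin{proof}
  We write $[D]$ for the class of the current $\cL \log|s_D|^2$, where $s_D$ is a
  local equation of a divisor $D$, and extend this by linearity.

  \subsubsection*{Step 1: A K\"ahler class on a modification}

  We construct a sequence $\mu : M \to A$ of blow-ups with smooth centres, and an
  analytic set $Z \subsetneq X$, with the following properties.
  \begin{itemize}
  \item The map $\mu$ is an isomorphism over $A \setminus Z$, and $\mu^{-1}(Z)$
    is the support of an effective $\bR$-divisor $E$.
  \item The strict transform $X'$ of $X$ is smooth, and the class
    $[\mu^*\theta_\xi] - [E]$ restricts to a K\"ahler class on $X'$.
  \end{itemize}
  If $X$ is a point, take $M = A$ and $E = 0$.  Otherwise, let $M_1 \to A$ be an
  embedded resolution with centres over the singular locus of $X$, and let $X_1$
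  be the strict transform.  By Lemma~\ref{lem:vol} and
  Theorem~\ref{thm:DP}\ref{it:DP1}, the class of $\theta_\xi$ on $X_1$ contains a
  current $\Theta$ that dominates a K\"ahler form $\omega_1$ and has analytic
  singularities, given by an ideal $\cI$ and a coefficient $\lambda$.

  Let $\cJ \subseteq \cO_{M_1}$ be the preimage of $\cI$.  Its zero set is a
  proper analytic subset of $X_1$, hence of codimension at least two in $M_1$.
  Blowing up over this set, we obtain $\nu : M \to M_1$ such that
  $\cJ\cdot\cO_M = \cO_M(-D)$ and such that $X'$ is smooth.  The divisor $D$ is
  $\nu$-exceptional.  On $X'$, the current $\nu^*(\Theta - \omega_1)$ is
  positive.  After its divisorial part is removed, it has locally bounded
  potentials.  By Theorem~\ref{thm:DP}\ref{it:DP2}, the class
  \[
    \bigl([\mu^*\theta_\xi] - \lambda[D]\bigr)\big|_{X'} - [\nu^*\omega_1]
  \]
  is nef.  There is an effective $\nu$-exceptional divisor $F$ such that $-F$ is
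  $\nu$-ample.  For small $\varepsilon > 0$, the class
  $[\nu^*\omega_1] - \varepsilon[F]|_{X'}$ is K\"ahler.  Hence
  $[\mu^*\theta_\xi] - [\lambda D + \varepsilon F]$ is K\"ahler on $X'$.  Let $Z$
  be the image of the exceptional divisor of $\mu$, and obtain $E$ by adding a
  small multiple of that divisor to $\lambda D + \varepsilon F$.

  \subsubsection*{Step 2: A corrector near $X'$}

  Choose a function $\varphi_E$ on $M$ that differs locally from $\log|s_E|^2$ by
  a smooth function.  The form $\mu^*\theta_\xi + \cL\varphi_E$ extends from
  $M \setminus \supp E$ to a smooth closed form $\beta$ in the class
  $[\mu^*\theta_\xi] - [E]$.  By the $\partial\bar\partial$-lemma on $X'$, there
  is a smooth function $\varphi$ on $M$ such that $\beta + \cL\varphi$ is positive
  on the tangent bundle of $X'$.  Add to $\varphi$ a large multiple of a smooth
  function that equals the squared distance to $X'$ near $X'$.  Then
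  $\beta + \cL\varphi \ge \delta\mu^*\alpha$ on an open neighbourhood $U$ of
  $X'$, for some $\delta > 0$.

  Let $w_0$ be $\frac{2}{\delta}(\varphi_E + \varphi)$, minus a constant that
  makes it non-positive.  Identify $M \setminus \supp E$ with $A \setminus Z$.
  We claim that there are constants with
  \begin{align}
    \label{eq:w0a} \cL w_0 &\ge 2\alpha - C\theta_\xi && \text{on } U \setminus \supp E, \\
    \label{eq:w0b} w_0 &\ge -C\,T_Z && \text{on } A \setminus Z, \\
    \label{eq:w0c} T_X &\le C_1(1 - w_0) && \text{on } M \setminus (U \cup \supp E).
  \end{align}
  The first inequality holds by construction.  The second holds because the ideal
  of $Z$ vanishes along $\supp E$.  For the third, note that near any point of
  the compact set $M \setminus U$, the pull-back of the ideal of $X$ vanishes
  only on $\supp E$.  By the Nullstellensatz, it contains a power of a local
  equation of $\supp E$.

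  \subsubsection*{Step 3: Extension to the torus}

  Let $\rmax$ be a regularised maximum.  This is a smooth convex function of two
  variables that is non-decreasing in each, commutes with adding constants, lies
  between $\max$ and $\max + 1$, and equals $\max$ when the arguments differ by
  at least one.  Set
  \[
    w_1 := 3 - T_X/C_1 \quad\text{and}\quad w := \rmax(w_0,w_1) - 4.
  \]
  Near $X \setminus Z$ we have $w = w_0 - 4$.  Thus $w$ is smooth on
  $A \setminus Z$, and $-C\,T_Z \le w \le 0$.  By \eqref{eq:w0c}, we have
  $w_0 \le w_1 - 2$ outside $U$, so $w = w_1 - 4$ near every point outside $U$.
  Now $\cL w_1 \ge -C\alpha$ off $X$, and $\cL w_0 \ge -C\alpha$ on $U$.  This
  proves \ref{it:c1}.

  If $T_X/T_Z$ exceeds a sufficiently large constant at a point, then
  \eqref{eq:w0b} gives $w_0 \ge w_1 + 2$ there.  The point therefore lies in $U$,
  and $w = w_0 - 4$ near it.  Item~\ref{it:c2} follows from \eqref{eq:w0a}.
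\end{proof}

\subsection{Correcting the logarithm}

Next, we combine the correctors for all directions.  The important feature of the
following statement is that $1/c$ grows only like a power of $\log K$.

\begin{prop}[Corrected logarithm]\label{prop:log}
  In Setting~\ref{set}, there are an analytic subset $Z \subsetneq X$ and a
  constant $C_0 \ge 2$ with the following property.  Given $K \ge 3$, set
  $c := 1/(C_0\log^2 K)$.  Then there is a smooth function $v$ on
  $V \setminus \wt Z$, with $t \le v \le t+1$, such that on the open set
  $\{T_Z < 2Kr\}$ we have
  \begin{align}
    \label{eq:good} \cL v - 2c\,\cG v &\ge c\,\alpha/r && \text{where } T_X \ge C_0T_Z, \\
    \label{eq:bad} \cL v - 2c\,\cG v &\ge -C_0\,\alpha/r && \text{everywhere.}
  \end{align}
\end{prop}
\begin{proof}
  We first make the choices that do not depend on $K$.

  \subsubsection*{Step 1: Finitely many correctors}

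  If $C$ is the constant of Lemma~\ref{lem:corr} for $\xi$, then
  $C\theta_\xi \le C\theta_z + \alpha$ for all $[z]$ in a neighbourhood of
  $[\xi] \in \bP(V)$.  Cover $\bP(V)$ by finitely many such neighbourhoods
  $\Omega_j$, with associated functions $w_j$ and sets $Z_j$.  Put
  $Z := \bigcup Z_j$.  Since $X$ is irreducible, $Z \ne X$.  By
  Remark~\ref{rem:comp}, we have $-C\,T_Z \le w_j \le 0$, and there is a constant
  $C_2$ such that
  \[
    \cL w_j \ge \alpha - C\theta_z
    \quad\text{at all $z \notin \wt Z$ with $[z] \in \Omega_j$ and } T_X(z) \ge C_2T_Z(z).
  \]
  Define a Hermitian form $\cE$ pointwise, by $\cE := 0$ where $T_X \ge C_2T_Z$
  and $\cE := \alpha/r$ elsewhere.  Put $Q_j := r - w_j \ge r$.  Using
  \eqref{eq:radial} and $\cL w_j \ge -C\alpha$, we obtain
  \begin{equation}\label{eq:err}
    (\cL w_j - \alpha)/Q_j \ge -C(\cL t + \cE)
    \quad\text{on the cone over } \Omega_j.
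  \end{equation}

  Choose smooth functions $\chi_j : V \to [0,1]$ that vanish near the origin and
  are supported in these cones.  On $\{|z| \ge 1\}$, we require that they depend
  only on $[z]$ and satisfy $\sum \chi_j^2 \ge 1$.  On that set they are pulled
  back from $\bP(V)$, and the Fubini--Study form pulls back to
  $\theta_z/|z|^2 \le 2\cL t$.  On the unit ball, $\alpha \le 4\cL t$.
  Therefore
  \begin{equation}\label{eq:cut}
    \cG\chi_j \le C\,\cL t \quad\text{and}\quad \cL(\chi_j^2) \ge -C\,\cL t
    \quad\text{on } V.
  \end{equation}

  \subsubsection*{Step 2: Radial positivity}

  Let $a := 1/\log K \le 1$, and define on $V \setminus \wt Z$
  \[
    x_j := \log Q_j - t \ge 0, \qquad h_j := e^{-ax_j} \le 1, \qquad
    H := \sum\nolimits_j \chi_j^2\,h_j.
  \]
  From now on we work on $\{T_Z < 2Kr\}$.  There, $x_j \le \log K + C$, and so
  $h_j \ge C^{-1}$.  The chain rule gives
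  \[
    \cL h_j = h_j\Bigl(a^2\,\cG x_j + a\,\cG\log Q_j + a\,\cL t
      + a\,\frac{\cL w_j - \alpha}{Q_j}\Bigr).
  \]
  We have $\cG t \le 2\cG\log Q_j + 2\cG x_j$.  With \eqref{eq:err}, this shows
  that on the support of $\chi_j$,
  \[
    \cL h_j \ge h_j\Bigl(\frac{a^2}{2}\,\cG x_j + \frac{a^2}{4}\,\cG t\Bigr)
      - C(\cL t + \cE).
  \]
  The mixed term in the product rule for $\cL(\chi_j^2h_j)$ is at least
  $-h_j\bigl(\frac{a^2}{4}\chi_j^2\,\cG x_j + 16\,\cG\chi_j\bigr)$.  Summing over
  $j$ and using \eqref{eq:cut}, we find
  \[
    \cL H \ge \frac{a^2}{4}\sum\nolimits_j \chi_j^2h_j\,(\cG x_j + \cG t) - C(\cL t + \cE).
  \]
  On the other hand,
  $\cG H \le C\bigl(\cL t + a^2\sum \chi_j^2h_j\,\cG x_j\bigr)$.  Outside the
  unit ball we have $\sum \chi_j^2h_j \ge C^{-1}$, and inside it
  $\cG t \le 4\cL t$.  Altogether,
  \begin{equation}\label{eq:H}
    \cL H \ge C^{-1}\bigl(a^2\,\cG t + \cG H\bigr) - C(\cL t + \cE).
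  \end{equation}

  \subsubsection*{Step 3: End of proof}

  Set $v := t + \delta H$.  Here $\delta > 0$ is independent of $K$, and so small
  that $\delta H \le 1$ and $\delta C \le 1/2$ for the constant in \eqref{eq:H}.
  Since $\cG v \le 2\cG t + 2\delta^2\cG H$ and $\cL t + \cG t = \alpha/r$, we
  get
  \[
    \cL v \ge \tfrac12\cL t + C^{-1}\bigl(a^2\,\cG t + \cG H\bigr) - \cE
    \ge C^{-1}a^2\bigl(\alpha/r + \cG v\bigr) - \cE.
  \]
  Both assertions follow once $C_0 \ge C_2$ is large enough.
\end{proof}

\section{Barriers for deep neighbourhoods}
\label{sec:barrier}

Proposition~\ref{prop:log} gives no information where $T_Z$ is much larger than
$r$.  We now show that this set is small in the sense of pluripotential theory.
The statement holds for every analytic subset of $A$.

\begin{prop}[Barriers on large balls]\label{prop:barrier}
  Let $X \subsetneq A$ be analytic.  Then there are constants $C$ and $d \ge 1$
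  such that for every sufficiently large $N$, the ball $\{t < N\} \subset V$
  carries a continuous psh function $\psi$ with values in $[-1,0]$ and with the
  following properties.
  \begin{enumerate}
  \item\label{it:b1} We have $\psi \ge -C\,T_X/N$.
  \item\label{it:b2} We have $\psi = -1$ at all points where
    $T_X \ge \exp\bigl((\log N)^d\bigr)\cdot r$.
  \end{enumerate}
\end{prop}
\begin{proof}
  We use induction on $\dim X$, for all tori at once.  If $X$ is empty, take
  $\psi := 0$.

  \subsubsection*{Step 1: Reductions}

  Suppose that we have functions $\psi_i$ for the irreducible components of $X$.
  By Remark~\ref{rem:comp}, the function $\max(\sum \psi_i,-1)$ works for $X$
  after increasing $d$.  We may therefore assume that $X$ is irreducible.

  Suppose that the identity component $B$ of its stabiliser is not zero.  Then
  $X = \pi^{-1}(S)$, where $\pi : A \to A/B$ is the quotient map and
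  $\dim S < \dim X$.  Give $V/\Lie B$ the quotient norm, so that
  $|\pi(z)| \le |z|$.  By induction there is a function $\psi_S$ for $S$.  Again
  by Remark~\ref{rem:comp}, the function $\psi_S \circ \pi$ works for $X$ after
  increasing $d$.

  We may thus assume that we are in Setting~\ref{set}.  Let $Z$ and $C_0$ be as
  in Proposition~\ref{prop:log}.  By induction, there are an exponent $d$ and,
  for large $N$, a function $\psi_Z$ for $Z$.  Apply Proposition~\ref{prop:log}
  with
  \[
    K := \exp\bigl((\log N)^d\bigr), \qquad\text{so that}\qquad
    1/c = C_0(\log N)^{2d},
  \]
  and let $v$ be the resulting function.

  \subsubsection*{Step 2: A function with poles along $\wt X$}

  On $V \setminus \wt X$, set $Q := r + T_X$ and $y := \log Q - v$.  Then
  \begin{equation}\label{eq:y}
    \log(Q/r) - 1 \le y \le \log(Q/r).
  \end{equation}
  We have $\cL Q \le C\alpha$, and hence
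  $-\cL y \ge \cL v + \cG\log Q - C\alpha/Q$.  Since $c \le 1/2$, we also have
  $c\,\cG y \le \cG\log Q + 2c\,\cG v$.  It follows that
  \begin{equation}\label{eq:ecy}
    \cL(-e^{cy}) = ce^{cy}\bigl(-\cL y - c\,\cG y\bigr)
    \ge ce^{cy}\bigl(\cL v - 2c\,\cG v - C\alpha/Q\bigr).
  \end{equation}
  Consider a point of $\Omega := \{T_Z < 2Kr\} \setminus \wt X$, and let $N$ be
  large.
  \begin{itemize}
  \item If $T_X \ge K^2r$, then $T_X \ge C_0T_Z$ and $C/Q \le c/r$.  By
    \eqref{eq:good}, the right side of \eqref{eq:ecy} is semipositive.
  \item If $T_X < K^2r$, then $e^{cy} \le (1+K^2)^c \le C$.  By \eqref{eq:bad},
    the right side of \eqref{eq:ecy} is at least $-C_3\,\alpha/r$, where $C_3$
    does not depend on $N$.
  \end{itemize}
  By \eqref{eq:radial}, we have
  $\cL(t + t^2/2) = (1+t)\cL t + \cG t \ge \alpha/r$.  The function
  \[
    g := N^{-3}\Bigl(-e^{cy} + C_3\bigl(t + t^2/2 - N^2\bigr)\Bigr)
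  \]
  is therefore psh on $\Omega$.  We have $e^{cy} \le Q/r \le 2T_X$, and so
  \begin{equation}\label{eq:g}
    -C\,T_X/N \le g \le -N^{-3}e^{cy} < 0
    \quad\text{on } \{t < N\} \setminus \wt X.
  \end{equation}

  \subsubsection*{Step 3: End of proof}

  On $\{t < N\}$, define $\psi := \max(g + \psi_Z,-1)$ outside $\wt X$ and
  $\psi := -1$ on $\wt X$.  By \eqref{eq:y} and \eqref{eq:g}, we have $\psi = -1$
  wherever
  \[
    \log(T_X/r) \ge 1 + 3(\log N)/c = 1 + 3C_0(\log N)^{2d+1}.
  \]
  This proves \ref{it:b2} with exponent $2d+2$.  It also shows that $\psi = -1$
  near $\wt X$, so $\psi$ is continuous.  On the open set $\{T_Z > Kr\}$ we have
  $\psi_Z = -1$, and hence $\psi = -1$.  Every other point of the ball outside
  $\wt X$ lies in $\Omega$, where $\psi$ is psh by Step~2.  Thus $\psi$ is psh on
  the whole ball.  Finally, \ref{it:b1} follows from \eqref{eq:g} and from
  $\psi_Z \ge -C\,T_Z/N \ge -C\,T_X/N$.
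\end{proof}

\section{Bounded functions, Proof of Theorems~\ref*{thm:tori}\ref*{it:gt}, \ref*{thm:type} and Corollary~\ref*{cor:solv}}
\label{sec:glue}

\subsection{Gluing across scales}

The barriers of Section~\ref{sec:barrier} are defined on balls only.  The next
proposition assembles them into one function on $\wt X$.

\begin{prop}[A negative psh function that tends to zero]\label{prop:glue}
  In Setting~\ref{set}, assume that $\dim X > 0$, and let $Z \subsetneq X$ be the
  set of Proposition~\ref{prop:log}.  Then there is a continuous psh function
  $u : \wt X \to [-1,0)$ that is strictly psh on $\{u > -1\}$ and satisfies
  \begin{equation}\label{eq:final}
    u \ge -C\,T_Z/t.
  \end{equation}
\end{prop}
\begin{proof}
  We construct one function for each scale $t \approx 2^k$.

  \subsubsection*{Step 1: Setup}

  For large $k$, apply Proposition~\ref{prop:barrier} to $Z$ with $N = 2^{k+2}$.
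  This gives a psh function $\psi_k \le 0$ on $\{t < 2^{k+2}\}$ and a number
  $K_k \ge 3$ such that
  \[
    \log K_k \le Ck^d, \qquad \psi_k \ge -C\,2^{-k}T_Z, \qquad
    \psi_k = -1 \text{ on } \{T_Z \ge K_kr\}.
  \]
  Proposition~\ref{prop:log}, applied with $K = K_k$, gives a function $v_k$ and
  a number $c_k \ge C^{-1}k^{-2d}$.  Set
  \[
    b_k := -\exp\bigl(c_k(2^k + 1 - v_k)\bigr).
  \]
  Then $\cL b_k = c_k|b_k|(\cL v_k - c_k\cG v_k)$.  By \eqref{eq:good}, this form
  is positive definite at every point of $\wt X \cap \{T_Z < 2K_kr\}$.  Since
  $t \le v_k \le t+1$ and $c_k2^k/k \to \infty$, there is a number $k_0$ such
  that for all $k \ge k_0$,
  \begin{equation}\label{eq:bk}
    b_k \le -1 \text{ where } t \le 2^k,
    \qquad
    b_k \ge -2^{-k} \text{ where } t \ge \tfrac32\cdot 2^k.
  \end{equation}

  \subsubsection*{Step 2: One function for each scale}

  For $k \ge k_0$, define on $(\wt X \setminus \wt Z) \cap \{t < 2^{k+2}\}$
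  \[
    f_k := b_k - 2^{-k} + \sum_{j \ge k} \psi_j
    \quad\text{and}\quad
    u_k := \max(f_k,-1).
  \]
  The series converges locally uniformly.  The function $f_k$ is negative and
  continuous, and strictly psh where $T_Z < 2K_kr$.  Where $T_Z \ge K_kr$, we
  have $f_k < -1$.  Setting $u_k := -1$ on $\wt Z$ therefore gives a continuous
  psh function on $\wt X \cap \{t < 2^{k+2}\}$ that is strictly psh where
  $u_k > -1$.  We have
  \begin{align}
    \label{eq:in} u_k &= -1 && \text{where } t \le 2^k, \\
    \label{eq:out} u_k &\le u_{k+1} && \text{where } 3\cdot 2^k \le t < 2^{k+2}.
  \end{align}
  The first statement is immediate from \eqref{eq:bk}.  For the second,
  \eqref{eq:bk} gives $b_{k+1} \ge -2^{-k-1}$ in the given range, and so
  \[
    f_{k+1} \ge -2^{-k} + \sum_{j \ge k+1} \psi_j \ge f_k.
  \]

  \subsubsection*{Step 3: End of proof}

  For $z \in \wt X$, set
  \[
    u(z) := \max\bigl\{u_k(z) \::\: k \ge k_0 \text{ and } t(z) < 2^{k+2}\bigr\}.
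  \]
  By \eqref{eq:in}, only finitely many indices matter on any bounded set.  By
  \eqref{eq:out}, the function $u_k$ can be omitted near the sphere
  $\{t = 2^{k+2}\}$ that bounds its domain.  Locally, $u$ is thus the maximum of
  finitely many of the $u_k$.  It is continuous and psh, takes values in
  $[-1,0)$, and is strictly psh where $u > -1$.

  Inequality~\eqref{eq:final} is trivial on $\wt Z$ and for $t < 2^{k_0+1}$.  At
  any other point, choose $k \ge k_0$ with $2^{k+1} \le t < 2^{k+2}$.  Then
  \eqref{eq:bk} gives
  \[
    u \ge f_k \ge -2^{1-k} - C\,2^{-k}T_Z \ge -C\,T_Z/t. \qedhere
  \]
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:tori}\ref*{it:gt}}

We use Reminder~\ref{rem:ueno}.  If $X$ is not of general type, then every point
of $\wt X$ lies on an affine line contained in $\wt X$.  No bounded psh function
can then be strictly psh at any point.

If $X$ is of general type, we are in Setting~\ref{set}.  Let $u$ and $Z$ be as in
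Proposition~\ref{prop:glue}.  Enumerate the lattice,
$\Lambda = \{\lambda_1,\lambda_2,\dots\}$, and consider the bounded, continuous
psh function
\[
  u^*(z) := \sum_{m \ge 1} 2^{-m}\,u(z+\lambda_m)
\]
on $\wt X$.  Let $z \in \wt X \setminus \wt Z$.  Since $T_Z$ is periodic,
\eqref{eq:final} shows that $u(z+\lambda_m) > -1$ for large $m$.  The
corresponding summands are strictly psh at $z$, and so is $u^*$. \qed

\subsection{Proof of Theorem~\ref*{thm:type}}

One implication is covered by a standard observation.

\begin{lem}[Manifolds that are proper over $\bC^q$]\label{lem:proper}
  Let $M$ be a connected complex manifold with a proper, surjective holomorphic
  map $f : M \to \bC^q$.  Then $M$ is parabolic.
\end{lem}
\begin{proof}
  Let $u \not\equiv -\infty$ be psh and bounded from above.  The critical values
  of $f$ form an analytic subset $\Sigma \subsetneq \bC^q$.  The function $u$ is
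  constant on every connected component of a regular fibre.  Outside $\Sigma$,
  the function $z \mapsto \max_{f^{-1}(z)} u$ is thus locally the maximum of the
  pull-backs of $u$ by finitely many holomorphic sections.  It is psh and bounded
  from above.  It therefore extends to $\bC^q$ and equals a constant $m$.  We
  obtain $u \le m$ outside $f^{-1}(\Sigma)$, and hence everywhere.  Since $u$
  attains the value $m$, it is constant.
\end{proof}

If $\alb$ is surjective, apply Lemma~\ref{lem:proper} to $\wh Y \to V$.

If $\alb$ is not surjective, let $B$ be the identity component of the stabiliser
of $\alb(Y)$.  The variety $S := \alb(Y)/B \subsetneq A/B$ has finite stabiliser.
It is not a point, because $\alb(Y)$ is not a translate of a proper subtorus.  By
Reminder~\ref{rem:ueno} and Theorem~\ref{thm:tori}\ref{it:gt}, its preimage
$\wt S \subset V/\Lie B$ carries a non-constant psh function that is bounded and
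continuous.  Pull this function back along the surjection $\wh Y \to \wt S$. \qed

\subsection{Proof of Corollary~\ref*{cor:solv}}

One implication is Lemma~\ref{lem:proper}.  For the other, assume that the
universal covering is parabolic.  Delzant proved that solvable K\"ahler groups
are virtually nilpotent \cite{Del10}.  After passing to a finite \'etale
covering, we may thus assume that $\pi_1(Y)$ is nilpotent and torsion free.  The
Albanese covering is a quotient of the universal covering, and hence parabolic.
By Theorem~\ref{thm:type}, the Albanese map is surjective.  Campana proved that
in this case all torsion free nilpotent quotients of $\pi_1(Y)$ are abelian
\cite{Cam95}.  The universal covering is therefore $\wh Y$, which maps properly
onto $V$. \qed

\end{document}
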